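\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Extremal Black Holes with Arbitrarily Many Horizons}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that five-dimensional vacuum gravity has regular asymptotically flat black holes with any number of disconnected horizons, all of them extremal. The solutions are exact. They consist of $N$ thin doubly-spinning rings, distributed freely between the two rotation planes, with or without an extremal Myers-Perry black hole at the centre. They include the extremal di-rings and bi-rings predicted by the blackfold approach. For every $N$ we also obtain $N$ concentric extremal rings in thermodynamic equilibrium, so that one Killing field generates all the horizons. Their radii follow the collinear central configuration of $N$ equal Newtonian masses.
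\end{abstract}

\tableofcontents

\section{Introduction}

Disconnected horizons mark one of the sharpest differences between gravity in four and five dimensions. In $D=4$ a regular stationary axisymmetric vacuum black hole has a single horizon \cite{HKWX}. In $D=5$ the Myers-Perry black hole \cite{MP} and the black ring \cite{ER} can be combined into black saturns \cite{EF}, di-rings \cite{diring} and bi-rings \cite{biring}. Each horizon in these composite solutions carries one spin, and none of them has a regular zero-temperature limit.

Armas, Harmark and Obers \cite{AHO} argued that a second spin removes this obstruction. They treated a thin extremal Kerr string as a probe of an extremal Myers-Perry or Pomeransky-Sen'kov \cite{PS} background, and found evidence for extremal saturns, di-rings and bi-rings. Among these only the di-ring appeared to allow thermodynamic equilibrium. The equations solved in \cite{AHO} are necessary conditions for existence, and no metrics were constructed.

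The closest later result is due to Armas \cite{Armas}. He constructed an exact doubly-spinning saturn, exhibited regular members with both horizons extremal, and showed that these two horizons cannot be in thermodynamic equilibrium. Solutions with more extremal horizons are known if a regularity or asymptotic condition is relaxed. Those of Khuri, Weinstein and Yamada \cite{KWY} may have conical singularities, and those of Tomizawa, Sakamoto and Suzuki \cite{TSS} have a lens space at infinity. At non-zero temperature, exact di-rings in equilibrium were found in \cite{EmF,IM}, and Emparan and Figueras \cite{EmF} gave a scaling argument for any number of rings.

This paper establishes two results.
\begin{enumerate}
\item Any finite set of distinct circles in the two rotation planes of flat space or of an extremal Myers-Perry black hole, each carrying a simple solution of the blackfold equation, is the thin limit of exact regular solutions with only extremal horizons (Theorem~\ref{t1}).
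\item For every $N\ge2$ there is a two-parameter family of regular solutions with $N$ extremal rings whose angular velocities all coincide (Theorem~\ref{t2}).
\end{enumerate}
To our knowledge, these are the first regular extremal di-rings and bi-rings in vacuum. They are also the first regular asymptotically flat vacuum solutions with more than two extremal horizons, and the first with several extremal horizons in equilibrium.

We add each ring by merging a Belinski-Zakharov soliton \cite{BZ} with an anti-soliton. This is a five-dimensional version of the transformation with which Hoenselaers, Kinnersley and Xanthopoulos superposed extremal Kerr sources \cite{HKX}. The new ingredients are a determinant formula for the rod vectors and a proof of global regularity for any $N$. The metrics are exact, but the proof requires the rings to be thin.

The plan is as follows. Sec.~\ref{s2} develops the construction, its balance conditions and its regularity. Sec.~\ref{s3} checks it against the Pomeransky-Sen'kov ring and proves the two theorems. Sec.~\ref{s4} lists what remains open.

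\section{Exact theory for extremal stationary rings}\label{s2}

In this section we add $N$ extremal rings to a seed spacetime. We reduce their balance to $3N$ algebraic equations and show that these equations suffice for regularity when the rings are thin. Newton's constant is set to one.

\subsection{Geometry and notation}

We use Weyl coordinates \cite{Harmark} with Killing coordinates $(t,\chi,\psi)$,
\begin{equation}
ds^2=G_{ab}\,dx^adx^b+e^{2\nu}(d\rho^2+dz^2),\qquad \det G=-\rho^2 .
\end{equation}
With $J=G^{-1}dG$, $*dz=d\rho$ and $*d\rho=-dz$, the vacuum equations are
\begin{equation}\label{vac}
d(\rho*J)=0,\qquad \p_\rho\nu=-\frac1{2\rho}+\frac\rho8\tr(J_\rho^2-J_z^2),\qquad \p_z\nu=\frac\rho4\tr(J_\rho J_z).
\end{equation}
For real $a$ define
\begin{equation}
r_a=\sqrt{\rho^2+(z-a)^2},\quad x_a=\frac{z-a}{r_a},\quad X_a=r_a(1-x_a),\quad Y_a=r_a(1+x_a).
\end{equation}
Then $X_aY_a=\rho^2$. In any of the polar charts $(r,x)$,
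\begin{equation}\label{polar}
\rho*J=-r^2J_r\,dx+(1-x^2)J_x\,dr .
\end{equation}

The seed $(G_0,\nu_0)$ is given, with $x_0=\cos2\theta$, by
\begin{equation}\label{seed}
\begin{split}
G_0={}&-dt^2+\frac{(|\alpha_1|+|\alpha_2|)^2}{\Sigma}\big(dt-\alpha_1\sin^2\theta\,d\psi-\alpha_2\cos^2\theta\,d\chi\big)^2\\
&+(2r_0+|\alpha_1\alpha_2|+\alpha_1^2)\sin^2\theta\,d\psi^2+(2r_0+|\alpha_1\alpha_2|+\alpha_2^2)\cos^2\theta\,d\chi^2,\\
e^{2\nu_0}={}&\frac{\Sigma}{4r_0^2},\qquad \Sigma=2r_0+|\alpha_1\alpha_2|+\alpha_1^2\cos^2\theta+\alpha_2^2\sin^2\theta .
\end{split}
\end{equation}
We allow $\alpha_1=\alpha_2=0$, which is flat space, or $\alpha_1\alpha_2\neq0$, which is the extremal Myers-Perry black hole with horizon at $r_0=0$. The vector $v_+=\p_\psi$ vanishes on the half-axis $z>0$, and $v_-=\p_\chi$ vanishes on $z<0$.

Suppose that $G$ and $e^{2\nu}>0$ are analytic in $(\rho^2,z)$ near an interval of $\rho=0$, and that
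\begin{equation}\label{roddef}
\lim_{\rho\to0}\rho^2e^{2\nu}G^{-1}=V\otimes V
\end{equation}
with $V$ constant. We call $V$ the rod vector. Since $\rho^2G^{-1}=-\adj G$, the covector $G(V,\cdot)$ is divisible by $\rho^2$, and $G(V,V)=\rho^2e^{2\nu}+O(\rho^4)$. The metric is therefore analytic on this interval if $V$ generates a rotation of period $2\pi$.

We call a solution \emph{regular} if it has the following properties.
\begin{itemize}
\item The exterior is analytic, including the axes, and has a time function. In particular it has no closed causal curves.
\item It approaches $\mathbb R^{1,4}$, with Cartesian corrections falling off as the inverse square of the distance.
\item It extends analytically through each horizon, and the horizon sections are compact with non-zero area.
\end{itemize}

\subsection{Solitons and the extremal limit}

For real $a$, let $\lambda$ be one of the two roots $X_a$, $-Y_a$ of $\lambda^2+2(z-a)\lambda=\rho^2$. From now on $J$ refers to the seed unless stated otherwise. The linear system
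\begin{equation}\label{lin}
dm=-\mathcal A\,m,\qquad \mathcal A=\frac{\rho^2J+\lambda\,\rho*J}{\lambda^2+\rho^2}
\end{equation}
for a three-component vector $m$ is integrable on $\rho>0$. We write $p$ for solutions with $\lambda=X_a$ and $q$ for solutions with $\lambda=-Y_a$. For equal $a$, Eq.~\eqref{lin} implies that $G_0(p,q)$ is constant.

We use the soliton formula \cite{BZ}, which holds for matrices of any size \cite{BV,Pom}. Given $\mathsf n$ solutions $m_A$ with roots $\lambda_A$ at distinct points $a_A$, set
\begin{equation}\label{K}
\xi_A=G_0m_A,\qquad K_{AB}=\frac{\lambda_A\lambda_B\,G_0(m_A,m_B)}{\rho^2+\lambda_A\lambda_B}=\frac{\lambda_A-\lambda_B}{2(a_A-a_B)}\,G_0(m_A,m_B),
\end{equation}
where the last form applies for $A\ne B$. Then
\begin{equation}
G=G_0-\xi^TK^{-1}\xi,\qquad e^{2\nu}=\text{const}\cdot e^{2\nu_0}\frac{\rho^{\mathsf n}\det K}{\prod_A(\rho^2+\lambda_A^2)}
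\end{equation}
solve \eqref{vac}, and $\det G=\det G_0\prod_A(-\rho^2/\lambda_A^2)$.

Choose distinct non-zero points $a_1,\dots,a_N$ and numbers $\ve_k>0$. For $a$ near $a_k$ choose non-zero analytic families $p_k(a)$, $q_k(a)$ with $G_0(p_k(a),q_k(a))=0$. We abbreviate $r_k=r_{a_k}$, and similarly for the other quantities.

For each $k$ take two solitons. One has vector $q_k$ and sits at $a_k$. The other has vector $p_k-(\Delta a/\ve_k)\check p_k$ and sits at $a_k+\Delta a$, where $\check p_k$ is a family of solutions with $G_0(\check p_k,q_k)=1$ at $a_k$. As $\Delta a\to0$ the entry of $K$ that couples them tends to
\begin{equation}\label{diag}
K(p_k,q_k)=r_k\Big(\gamma_k-\frac1{\ve_k}\Big),\qquad \gamma_k=G_0(\p_ap_k,q_k).
\end{equation}
All other entries are given by \eqref{K}, with the $m_A$ running over the $p_k$ and $q_k$.

Each pair multiplies $\det G$ by $\rho^4/(X_k^2Y_k^2)=1$. It contributes $\rho^2/(4r_k^2X_kY_k)=1/(4r_k^2)$ to the prefactor of $\det K$. Let $K^0$ be the matrix formed by the terms $-r_k/\ve_k$ in \eqref{diag}. The limit is the exact vacuum solution
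\begin{equation}\label{sol}
\boxed{\;G=G_0-\xi^TK^{-1}\xi,\qquad e^{2\nu}=\tau\,e^{2\nu_0},\qquad \tau=\frac{\det K}{\det K^0}\;}
\end{equation}
with $\det G=-\rho^2$. Setting $\ve_k=0$ deletes the $k$-th ring. We mark the resulting quantities with a superscript $(k)$.

\subsection{The metric near the axes}

We need two descriptions of $K$ and $\xi$ near $\rho=0$.

\paragraph{Away from the rings.}
At a point of $\rho=0$ other than $a_k$, one root for $a_k$ is non-zero. Call it $\lambda_k$ and call its vector $u_k$. Let the covector $s_k$ be $G_0$ applied to the other vector. With $\sigma_k=\sgn(a_k-z)$, this means $(u_k,s_k)=(p_k,G_0q_k)$ if $\sigma_k=1$ and $(u_k,s_k)=(q_k,G_0p_k)$ if $\sigma_k=-1$.

They obey $du_k=-\mathcal Au_k$ and $ds_k=s_k\mathcal A$ with $\lambda=\lambda_k$. The covectors $\xi_A$ are $G_0u_k$ and $s_k$, and
\begin{equation}\label{us}
\begin{gathered}
K(u_k,u_l)=\frac{\lambda_k\lambda_l\,G_0(u_k,u_l)}{\rho^2+\lambda_k\lambda_l},\qquad
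K(s_k,s_l)=-\frac{\adj G_0(s_k,s_l)}{\rho^2+\lambda_k\lambda_l},\\
K(u_k,s_l)=\frac{\lambda_k+\rho^2/\lambda_l}{2(a_k-a_l)}\,s_l(u_k)\quad(k\neq l),\qquad \gamma_k=\sigma_ks_k(\p_au_k).
\end{gathered}
\end{equation}
All of these are analytic in any chart in which $G_0$, $\rho^2J$, $\rho*J$ and the $\lambda_k$ are analytic. This includes the chart $(\rho^2,z)$ on the seed axes.

\paragraph{At a ring.}
Near a seed axis with rod vector $v=v_\pm=\p_\varphi$, let $(\p_1,\p_2)=(\p_t,v_\mp)$ and write
\begin{equation}
G_0=h_{ij}\vartheta^i\vartheta^j+\rho^2f\,d\varphi^2,\qquad \vartheta^i=dx^i+\rho^2\beta^id\varphi .
\end{equation}
Here $h,\beta,f$ are analytic in $(\rho^2,z)$ and $f\det h=-1$. On the axis $f=e^{2\nu_0}$, and $h$ is the induced metric of a circular string. A prime denotes $\p/\p(\rho^2)$.

In the coordinates $(X,Y)=(X_a,Y_a)$, Eq.~\eqref{lin} for $p$ reads
\begin{equation}\label{XY}
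\p_Xp=-Y\,G_0^{-1}G_0'\,p,\qquad \p_Yp=-\tfrac12G_0^{-1}\p_zG_0\,p .
\end{equation}
Decompose
\begin{equation}
p=P+\frac nX(v-\rho^2\beta),\qquad q=Q+\frac{\bar n}Y(v-\rho^2\beta),
\end{equation}
with $P,Q$ in the span of the $\p_i$. Then \eqref{XY} becomes
\begin{equation}
\begin{split}
dP&=-h^{-1}\big(\tfrac12h_z\,dY+Yh'\,dX\big)P+n\big((\rho^2\beta)'\,dY-\tfrac12Y\beta_z\,dX\big),\\
dn&=-f^{-1}\big(\tfrac12f_z\,dY+Yf'\,dX\big)n-f^{-1}h\big(P,\tfrac12X\beta_z\,dY+(\rho^2\beta)'\,dX\big).
\end{split}
\end{equation}
The coefficients are analytic, also at $X=Y=0$. Hence $(P,n)$ is analytic in $(X,Y,a)$, and its value at $X=Y=0$ can be prescribed freely. The same holds for $(Q,\bar n)$, by the reflection $z\to-z$. Orthogonality of $p$ and $q$ reads $h(P,Q)+fn\bar n=0$.

In these variables
\begin{equation}\label{loc}
\begin{split}
G_0p_k&=h_{ij}P_k^i\vartheta^j+fn_kY_k\,d\varphi,\\
K(p_k,p_l)&=\frac{(X_k+X_l)\,h(P_k,P_l)+(Y_k+Y_l)\,fn_kn_l}{2(r_k+r_l)},\\
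K(p_k,q_l)&=\frac{(X_k+Y_l)\,h(P_k,Q_l)+(Y_k+X_l)\,fn_k\bar n_l}{2(a_k-a_l)}\qquad(k\ne l).
\end{split}
\end{equation}
The remaining entries follow by exchanging $X\leftrightarrow Y$ and $p\leftrightarrow q$.

At fixed $(\rho,z)$ we have $\p_aX=X/r$ and $\p_aY=-Y/r$. So by \eqref{XY},
\[
r\gamma=-\rho^2G_0'(p,q)+\tfrac12Y\p_zG_0(p,q)+r\cdot(\text{analytic}),
\]
where the last term comes from the dependence on $a$ at fixed $X,Y$. Thus $r\gamma$ is analytic in $(X,Y)$, and
\begin{equation}\label{gamma}
r\gamma=-fn\bar n-Yn\,h(\beta,Q)-X\bar n\,h(\beta,P)+\tfrac12Y\big[h_z(P,Q)+f_zn\bar n\big]+\text{const}\cdot r+O(r^2).
\end{equation}
The first term is evaluated at the running point.

\subsection{Rod vectors and equations of motion}

On an interval of the axis between rings, with seed rod vector $v$, define
\begin{equation}
S_{kl}=\frac{s_l(u_k)}{a_k-a_l}\quad(k\ne l),\qquad S_{kk}=s_k(\p_au_k),\qquad c_l=\frac{s_l(v)}{a_l-z}.
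\end{equation}
We claim that the rod vector of \eqref{sol} is the following determinant of size $N+1$, whose last column is vector valued:
\begin{equation}\label{V}
\boxed{\;V=\det\begin{pmatrix}\delta_{kl}-\sigma_k\ve_kS_{kl}&\ \sigma_k\ve_ku_k\\ c_l&v\end{pmatrix}}
\end{equation}

To prove this, put $z_k=a_k-z$ and $B_{kl}=S_{kl}-\sigma_k\delta_{kl}/\ve_k$. At $\rho=0$ we have $\lambda_k=2z_k$, and \eqref{us} gives
\begin{equation}\label{axis}
K(u_k,u_l)=G_0(u_k,u_l),\qquad K(u_k,s_l)=z_kB_{kl}=z_lB_{kl}+s_l(u_k).
\end{equation}
For any covector $\omega$,
\[
\rho^2e^{2\nu}G^{-1}(\omega,\omega)=\frac{e^{2\nu_0}}{\det K^0}\det\begin{pmatrix}K&\xi&0\\ \xi^T&G_0&\omega\\0&\omega^T&0\end{pmatrix}.
\]
At $\rho=0$, subtract from the row of $u_k$ the rows of $G_0$ weighted by the components of $u_k$. Do the same for the columns. By \eqref{axis}, the $N+1$ rows $(u_k,v)$ now have entries only in the $N+1$ columns $(s_l,\omega)$. These entries form the matrix
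\[
\mathcal M=\begin{pmatrix}z_lB_{kl}&-\omega(u_k)\\ z_lc_l&\omega(v)\end{pmatrix}.
\]
The large determinant is therefore $(-1)^{N+1}(\det\mathcal M)^2\det h$. Since $\det K^0=(-1)^N\prod z_k^2/\ve_k^2$ and $f\det h=-1$, the whole expression equals $\omega(V)^2$.

It remains to show that $V$ is constant. On the axis $\rho J_\rho=2v\otimes\omega_0$, for a covector $\omega_0$ with $\omega_0(v)=1$. Eq.~\eqref{lin} then gives
\[
\p_zu_k=\frac{\omega_0(u_k)}{z_k}\,v,\qquad \p_zs_l=-\frac{s_l(v)}{z_l}\,\omega_0 .
\]
Hence $\p_zc_l=0$ and $\p_zS_{kl}=-c_l\,\omega_0(u_k)/z_k$. The derivative of each row of \eqref{V} is a multiple of the last row, so $\p_zV=0$.

We also record that $V=y_0v+\sum_ky_ku_k$ with $\sum_ky_kB_{kl}=y_0c_l$. By \eqref{axis} this says that
\begin{equation}\label{ker}
K^{-1}\xi(V)\ \text{ has components } y_k \text{ along } u_k \text{ and } 0 \text{ along } s_k .
\end{equation}

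The vector $V$ is affine in each $\ve_k$, and it does not change across $a_k$ when $\ve_k=0$. Its jump can thus be written as
\begin{equation}
V\big|_{a_k^+}-V\big|_{a_k^-}=\ve_kF_k ,
\end{equation}
where $F_k$ is polynomial in the $\ve_l$ and analytic in the remaining data. The balance conditions are the $3N$ equations
\begin{equation}\label{bal}
F_k=0,\qquad k=1,\dots,N .
\end{equation}
When they hold there is one rod vector $V_+$ on $z>0$ and one rod vector $V_-$ on $z<0$. We then take $V_\pm$ as the generators of the two $2\pi$-periodic rotations. This removes all conical singularities and Misner strings.

To first order,
\begin{equation}\label{first}
V=v-\sum_k\ve_k\Big(\gamma_kv+\frac{s_k(v)}{r_k}u_k\Big)+O(\ve^2).
\end{equation}
Just to the left of a ring $Y=0$, $s(v)=2rf\bar n$ and $u=P+nv/(2r)$. Just to the right $X=0$, $s(v)=2rfn$ and $u=Q+\bar nv/(2r)$. On both sides the $1/r$ term cancels against the first term of \eqref{gamma}. Letting $r\to0$ gives
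\begin{equation}\label{F0}
F_k\big|_{\ve=0}=-2f(nQ-\bar nP)-\big[h_z(P,Q)+f_zn\bar n-2h(\beta,nQ-\bar nP)\big]v ,
\end{equation}
evaluated at the $k$-th ring.

Normalise $n=\bar n=\pm f^{-1/2}$, so that $h(P,Q)=-1$. Then \eqref{F0} vanishes precisely when $P=Q$ and $(P^iP^j-h^{ij})\p_zh_{ij}=0$. Write $P=(\p_t+\Omega v_\mp)/\mathbf k$, where $\mathbf k$ is the modulus of $\p_t+\Omega v_\mp$. The last condition becomes
\begin{equation}\label{bf}
\p_z\big(\mathbf k\sqrt{-\det h}\,\big)=0\qquad\text{at fixed }\Omega .
\end{equation}
This is the leading blackfold equation of \cite{AHO}. It is quadratic in $\Omega$.

\subsection{Regime of validity}

We now show that \eqref{bal} is sufficient for regularity. Let $\ve=\max_k\ve_k$. We consider sequences of data in one of two regimes.
\begin{itemize}
\item[(A)] The $a_k$ are fixed. In this case we put $d=1$.
\item[(B)] The seed is flat and $a_k=\frac12+d\,y_k$, where $d\to0$ and the $y_k$ converge to distinct numbers.
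\end{itemize}

\begin{proposition}
Suppose that $\ve/d\to0$ and that \eqref{bal} holds. Suppose that the values of $(P_k,n_k)$ and $(Q_k,\bar n_k)$ at $X=Y=0$ converge as analytic functions of $a$, and that at the rings the limits obey $P_k=Q_k$, $n_k=\bar n_k$ and $h(P_k,P_k)=-1$. Then, far enough along the sequence, \eqref{sol} is regular. It has an extremal $\mathbb S^1\times\mathbb S^2$ horizon at each $a_k$, and an extremal $\mathbb S^3$ horizon at $r_0=0$ if the seed has one.
\end{proposition}

Let $H$ be the restriction of $G$ to the span of $V_\pm$. We will show that $\tau>0$, and that $\det H>0$ off the axes with a simple zero on them. Since $G$ is Lorentzian at infinity and $\det G\neq0$, it follows that $H$ is positive. The coordinate $t$ dual to the basis $(\p_t,V_+,V_-)$ then has $G^{tt}<0$, so it is a time function. The proof has four steps.

\subsubsection{Extension through a degenerate horizon}\label{hor}

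Suppose that, in a polar chart, $G$ and $E=r^2e^{2\nu}>0$ are analytic near $\{r=0,\ -1\le x\le1\}$. Suppose also that the rod vectors at $x=\pm1$ are among the $V_\pm$, and that $\det H=(1-x^2)D$ with $D>0$. We show that $r=0$ is a regular extremal horizon. (The converse passage, from such a horizon to Weyl coordinates, was studied in \cite{FL}.)

After a constant rescaling of $t$, and with $\phi^i$ the two angles,
\begin{equation}\label{adm}
ds^2=-\frac{r^2}Ddt^2+H_{ij}(d\phi^i-w^idt)(d\phi^j-w^jdt)+E\Big(\frac{dr^2}{r^2}+\frac{dx^2}{1-x^2}\Big).
\end{equation}
The shift $w$ is analytic. Indeed, at $x=\pm1$ we have $\adj H\propto V\otimes V$ and $G(V,\p_t)=0$, so the zero of $\det H$ cancels. The field equation for $w$ is
\begin{equation}\label{weq}
r^2\p_r(DH\,\p_rw)+\p_x\big((1-x^2)DH\,\p_xw\big)=0 .
\end{equation}
Integrating from $x=-1$ gives $\p_xw=O(r^2)$. So $w=w_0+rw_1+O(r^2)$ with constant $w_0$ and $w_1$.

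Reduce on the two rotations as in \cite{Maison}. The three-dimensional metric is
\[
(1-x^2)\Big[-r^2dt^2+e^{2\kappa}\Big(\frac{dr^2}{r^2}+\frac{dx^2}{1-x^2}\Big)\Big],\qquad e^{2\kappa}=ED .
\]
By the field equations, its Ricci tensor is quadratic in $dH$ and in the twist forms $\rho^{-1}\det H\;H*dw$. The $r$-component of the twist forms is $(1-x^2)DH\,\p_xw/r^2$, which is bounded. Hence, for each $|x|<1$, the Ricci component
\[
R_{rr}=-\p_r^2\kappa-r^{-2}\,\p_x\big((1-x^2)\p_x\kappa\big)
\]
is bounded as $r\to0$. The first two Taylor coefficients of $\kappa$ are therefore regular solutions of $\p_x((1-x^2)\p_x\,\cdot\,)=0$, so they are constant. Thus $ED=(C_0+C_1r)^2+O(r^2)$ with constants $C_0>0$ and $C_1$.

Now substitute
\[
dt=dT-(C_0+C_1r)\frac{dr}{r^2},\qquad d\phi=d\Phi+w_0\,dt-C_0w_1\frac{dr}r .
\]
Every pole in \eqref{adm} cancels, and the determinant becomes $-E^2$. The axis conditions hold for $r>0$, and so by continuity at $r=0$. The metric extends analytically. The surface $r=0$ is a Killing horizon of $\p_T$, whose norm has a double zero there. Its sections are $\mathbb S^1\times\mathbb S^2$ if the two rod vectors coincide, and $\mathbb S^3$ if they are $V_+$ and $V_-$.

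\subsubsection{Away from the rings}\label{away}

Let $\ell=\min(1,r_1,\dots,r_N)$. Consider the region $\ell\ge cd$, where $c>0$ is fixed. We first check that $K$ and $\xi$ are analytic at the centre and at infinity.

\paragraph{The centre.}
For the flat seed use the chart $(X_0,Y_0)$. There $\rho^2J=\diag(0,X_0dY_0,Y_0dX_0)$ and $\rho*J=\diag(0,dX_0,-dY_0)$ are analytic.

For the Myers-Perry seed use $(r,x)=(r_0,x_0)$. The form $\rho^2J=-\adj G_0\,dG_0$ is analytic. In \eqref{polar}, the term $r^2J_r=-\adj G_0\,\p_rG_0/(1-x^2)$ is analytic because $\adj G_0\propto v\otimes v$ and $\p_rG_0v=0$ at $x=\pm1$. The term $(1-x^2)J_x=-\adj G_0\,\p_xG_0/r^2$ is also analytic. To see this, let $\mathcal N=\p_t+w^i\p_{\phi^i}$. Then $\adj G_0=(1-x^2)D\,\mathcal N\otimes\mathcal N+O(r^2)$, while $G_0\mathcal N$ and $\p_x\mathcal N$ are $O(r^2)$ by Sec.~\ref{hor}. In both cases \eqref{us} applies.

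\paragraph{Infinity.}
By symmetry it suffices to treat $x_0\ge-\frac12$, where we take $u_k=q_k$. For the flat seed a basis of solutions is
\[
\p_t,\qquad \frac{\p_\chi}{Y_0-Y_a},\qquad \frac{\p_\psi}{Y_a+X_0}.
\]
In the frame $(\p_t,\p_\chi,\p_\psi/r_0)$ this basis is analytic and invertible as a function of $(1/r_0,x_0)$.

In general $\mathcal A$ is a combination of $r_0J_r$ and $(1-x_0^2)J_x$, multiplied by $dr_0/r_0$ and $dx_0$, with analytic coefficients. For the Myers-Perry seed these two matrices differ from their flat values by $O(1/r_0)$. In the off-diagonal entries of the $\psi$ row the difference is $O(1/r_0^2)$. The system therefore stays analytic in the same frame.

In the order $(t,\chi,\psi)$ we obtain $u_k=O(1,1,r_0^{-1})$ and $s_k=O(1,1,r_0)$. By \eqref{us}, $K/r_0$ is analytic in $(1/r_0,x_0)$, and $\xi_A=O(1,r_0,r_0)$.

\paragraph{Estimates.}
The following bounds hold on complex neighbourhoods of fixed size in the stated charts.
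\begin{itemize}
\item If $\ell$ is bounded below and $r_0$ is bounded, then $K-K^0=O(1/d)$ and $\xi=O(1)$ by compactness. So $G-G_0=O(\ve)$.
\item At infinity $K-K^0=O(r_0/d)$. So $G-G_0=O(\ve)$ in the frame $(\p_t,v_\pm/\sqrt{r_0})$.
\item In regime (B) with $\ell$ small, all the $r_k$ are comparable to $\ell$. Use the chart $(\rho^2/\ell^2,z/\ell)$ and the frame $(\p_i,v/\ell)$, with $\ell$ frozen at the base point. Eqs.~\eqref{loc} and \eqref{gamma} give $K-K^0=O(\ell/d)$ and $\xi=O(1)$. So $K^{-1}$ and $G-G_0$ are $O(\ve/\ell)$.
\end{itemize}
In all three cases $\tau=1+O(\ve/d)$. Eq.~\eqref{V} gives $V_\pm=(1+O(\ve/d))v_\pm+O(\ve)$. Hence $H$ converges to its seed value in each frame. The function $\det H$ vanishes on the axes. By Cauchy's estimate, its quotient by the defining function of the axes converges to the corresponding seed quotient, which is positive.

For the Myers-Perry seed, Sec.~\ref{hor} now applies at $r_0=0$. For the flat seed put $X_0=\varrho_1^2$ and $Y_0=\varrho_2^2$. The orbit metric is $\tau(d\varrho_1^2+d\varrho_2^2)$, and all components are analytic in $\varrho_1^2,\varrho_2^2$. The two axis conditions then make the origin a regular point.

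\subsubsection{Near a ring}\label{near}

Fix $k$ and use coordinates centred on $a_k$. Let $K_k,\xi_k$ be the blocks of this ring, let $K',\xi'$ be those of the other rings, and let $L$ be the off-diagonal block of $K$. Block inversion gives
\begin{equation}
\begin{gathered}
G=G^{(k)}-\tilde\xi^{\,T}\tilde K^{-1}\tilde\xi,\qquad \tau=-\tau^{(k)}\frac{\ve_k^2}{r^2}\det\tilde K,\\
\tilde K=K_k-LK'^{-1}L^T,\qquad \tilde\xi=\xi_k-LK'^{-1}\xi' .
\end{gathered}
\end{equation}
Take a polydisc $|X|,|Y|\le c_1d$ that stays away from the other rings and from $r_0=0$. On it $L$ is analytic and $O(1)$ by \eqref{loc}, and the estimates of Sec.~\ref{away} apply to the other rings. So $G^{(k)}-G_0$, $\tilde\xi-\xi_k$ and $\tilde K-K_k$ are analytic and $O(\ve/d)$ in the frame $(\p_i,v/d)$. Also $V^{(k)}=(1+O(\ve/d))v+O(\ve)$.

The other rings shift the rod vector by $O(\ve)$, which need not be small compared with $\ve_k$. The following identity controls this shift. At $r=0$ both roots of ring $k$ vanish, so by \eqref{K} the entry of $L$ in the column $u_l$ is $\xi_k(u_l)$. Moreover $\xi_k(v)=0$ there. Applying \eqref{ker} to the other rings gives
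\begin{equation}\label{key}
\tilde\xi(V^{(k)})=0,\qquad GV^{(k)}=0\qquad\text{at }r=0 .
\end{equation}
The function $\tilde\xi(V^{(k)})-\xi_k(v)$ is $O(\ve)$ on the polydisc and vanishes at its centre. By the Schwarz lemma it is $O(\ve r/d)$.

Put $\Lambda=r+\ve_k$ and use the frame $(\p_i,V^{(k)}/\Lambda)$. Recall that $G^{(k)}(V^{(k)},\cdot)$ is divisible by $\rho^2$. Consider $0\le r\le cd$ and $x$ in a fixed complex neighbourhood of $[-1,1]$. By \eqref{loc} and \eqref{gamma}, the quantities $G^{(k)}$, $\tilde\xi$ and $(\ve_k/\Lambda)\tilde K$ agree up to $O(c)+o(1)$ with those of the model
\begin{equation}\label{model}
\begin{gathered}
G^{(k)}=h+f\rho^2d\varphi^2,\qquad \tilde\xi=\big(hP+fnY\,d\varphi,\ hP+fnX\,d\varphi\big),\\
\tilde K=\begin{pmatrix}x&-\Lambda/\ve_k\\-\Lambda/\ve_k&-x\end{pmatrix}.
\end{gathered}
\end{equation}
In the model $\p_\varphi=V^{(k)}$, and $h,f,P,n$ are frozen at their limiting values. The matrix $(\ve_k/\Lambda)\tilde K$ is uniformly invertible. So $G$ and $E/\Lambda^2$ also agree with the model up to $O(c)+o(1)$.

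The model has $E=f(\Lambda^2+\ve_k^2x^2)$ and rod vector $\p_\varphi-2\ve_kfnP$. Multiplying out shows that it is the extremal Kerr string with velocity $P$, Boyer-Lindquist radius $\sqrt f\,\Lambda$ and mass parameter
\begin{equation}
m_k=\ve_k\sqrt f .
\end{equation}
Evaluating \eqref{roddef} at $r=\ve_k$ shows that the true rod vector approaches that of the model. The other rotation generator approaches $v_\mp$.

In the model $\det H$ is a positive constant times $-\rho^2G^{-1}(\omega,\omega)$, where $\omega$ annihilates both generators. The covector $\omega$ is timelike for $h$, because $v_\mp$ is spacelike. For extremal Kerr,
\[
-g^{tt}=\frac{(\Lambda^2+\ve_k^2)^2-r^2\ve_k^2(1-x^2)}{r^2(\Lambda^2+\ve_k^2x^2)}\ \ge\ \frac{\Lambda^2}{r^2}\ \ge\ 1 .
\]
Hence $D/\Lambda^2$ has a positive lower bound in the model.

Now fix $c$ small and go far enough along the sequence. By Cauchy's estimate in $x$, the exact solution has $D>0$ and $E>0$ on all of $0\le r\le cd$. It is analytic in $(r,x)$, so Sec.~\ref{hor} applies.

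\subsubsection{Asymptotic flatness}

Write $(r,x)=(r_0,x_0)$ and use the basis $(\p_t,V_+,V_-)$. By Sec.~\ref{away} there are convergent expansions
\[
G_{tt}=-1+O(r^{-1}),\quad H=rH_\infty(x)+O(1),\quad w=\frac{w_\infty(x)}r+O(r^{-2}),\quad \tau=\tau_\infty(x)+O(r^{-1}).
\]
At leading order the first equation of \eqref{vac} gives $(1-x^2)H_\infty^{-1}\p_xH_\infty=C-x$, with a constant matrix $C$. At $x=\pm1$ the left side has image along $V_\pm$ and trace $\mp2$. So $CV_\pm=\mp V_\pm$. Since $H_\infty$ is symmetric, it follows that $H_\infty=\diag\big(C_+(1-x),C_-(1+x)\big)$ with constants $C_\pm$.

Eq.~\eqref{weq} now gives $\p_x\big((1-x^2)H_\infty\p_xw_\infty\big)=H_\infty w_\infty$. Contracting with $w_\infty$ and integrating over $x$ shows that $w_\infty=0$. The equations for $\nu$ then make $\tau_\infty$ constant, and \eqref{roddef} gives $C_\pm=\tau_\infty$.

The leading metric is thus flat space with radius $\varrho=\sqrt{2\tau_\infty r}$, and the corrections are $O(\varrho^{-2})$. This completes the proof of the Proposition. \qed

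\subsection{Thermodynamics}

By \eqref{key}, the generator of the $k$-th ring horizon is proportional to $V^{(k)}$. Since $V$ is affine in $\ve_k$, this gives the exact formula
\begin{equation}\label{gen}
\p_t+\Omega_\psi^{(k)}V_++\Omega_\chi^{(k)}V_-\ \propto\ V-\ve_kW_k,\qquad W_k=\frac{\p V}{\p\ve_k},
\end{equation}
with $V$ taken on the interval just to the left of $a_k$.

The area and Komar angular momenta of a ring are integrals over $r\le\ve_k$ of $G$, $E$ and their first derivatives. They therefore approach those of the Kerr string \eqref{model}. For a ring of radius $R$ on the half-axis $z>0$ of the flat seed, up to relative errors $o(1)$,
\begin{equation}\label{charges}
|J_\chi|=\sqrt2\pi R^2m_k,\qquad |J_\psi|=2\sqrt2\pi Rm_k^2,\qquad A_H=16\sqrt2\pi^2Rm_k^2 .
\end{equation}
The total mass follows from the Smarr relation $\frac23M=\sum\Omega J$, summed over horizons and rotation planes. Each such ring contributes $3\pi Rm_k$. These are the blackfold values of \cite{AHO}.

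\section{Extremal black holes in $D=5$}\label{s3}

In this section we solve the balance conditions. We first recover the known single ring as a check. We then treat general configurations, and finally impose thermodynamic equilibrium.

\subsection{Extremal doubly-spinning black rings}

Take the flat seed $G_0=-dt^2+Y_0\,d\chi^2+X_0\,d\psi^2$, and place the rings at $a_k=R_k^2/2>0$. With $R=\sqrt{2a}$, the solutions of \eqref{lin} are
\begin{equation}\label{flat}
p=\mathsf P^t\p_t+\frac{R\,\mathsf P^\chi}{Y_0+X_a}\p_\chi+\frac{R\,\mathsf P^\psi}{X_a-X_0}\p_\psi,\qquad
q=\mathsf Q^t\p_t+\frac{R\,\mathsf Q^\chi}{Y_0-Y_a}\p_\chi+\frac{R\,\mathsf Q^\psi}{Y_a+X_0}\p_\psi .
\end{equation}
The constants obey $-\mathsf P^t\mathsf Q^t+\mathsf P^\chi\mathsf Q^\chi+\mathsf P^\psi\mathsf Q^\psi=0$. Eqs.~\eqref{sol} and \eqref{flat} give the metric in closed form.

On the half-axis $z>0$, set $(\mathsf u_k,\mathsf s_k)=(\mathsf P_k,\mathsf Q_k)$ for $z<a_k$. For $z>a_k$ set $(\mathsf u_k,\mathsf s_k)=(\mathsf Q_k,\mathsf P_k)$, with the signs of both $\psi$ components reversed. On each interval \eqref{V} is a rational function of $z$ that is constant, so we may evaluate it at $z=\infty$. The entries become
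\begin{equation}\label{entries}
\begin{gathered}
u_k=\mathsf u_k^t\p_t+\frac{\mathsf u_k^\chi}{R_k}\p_\chi,\qquad c_l=\frac{2\mathsf s_l^\psi}{R_l},\qquad S_{kk}=\frac{\mathsf u_k^\psi\mathsf s_k^\psi-\mathsf u_k^\chi\mathsf s_k^\chi}{R_k^2},\\
S_{kl}=\frac1{a_k-a_l}\Big(-\mathsf u_k^t\mathsf s_l^t+\frac{R_l}{R_k}\mathsf u_k^\chi\mathsf s_l^\chi+\frac{R_k}{R_l}\mathsf u_k^\psi\mathsf s_l^\psi\Big).
\end{gathered}
\end{equation}

\subsubsection*{Comparison with the Pomeransky-Sen'kov solution}

For $N=1$, the choice $\mathsf P=\mathsf Q=(\sqrt2,1,1)$ solves \eqref{bal} for every $\ve$. With $\mu=2\ve/R^2$,
\[
V_+=\p_\psi-\mu\,\p_\chi-\sqrt2R\mu\,\p_t,\qquad V_-=\p_\chi-\mu\,\p_\psi-\sqrt2R\mu\,\p_t .
\]
The horizon generator is proportional to $\p_\psi$. At infinity $\tau\to1-\mu^2$ and $G_{tt}\simeq-1+4\ve/((1-\mu)r_0)$. Hence
\begin{equation}
\Omega_\chi=\mu\,\Omega_\psi=\frac1{\sqrt2R(1+\mu)},\qquad M=\frac{3\pi}2R^2\mu(1+\mu).
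\end{equation}
Put $\mu=2\sqrt\nu/(1+\nu)$, where $\nu$ now denotes the parameter of \cite{PS}. Then
\[
\frac{\Omega_\chi}{\Omega_\psi}=\frac{2\sqrt\nu}{1+\nu},\qquad M\Omega_\chi^2=\frac{3\pi\sqrt\nu}{2(1+\sqrt\nu)^2}.
\]
These are the exact relations of the extremal Pomeransky-Sen'kov ring \cite{PS,biring}, for all $0<\nu<1$.

\subsection{Extremal saturns, di-rings, bi-rings and multi-rings}

\begin{theorem}\label{t1}
Let the seed be flat space or an extremal Myers-Perry black hole. Let $a_1,\dots,a_N$ be distinct non-zero numbers, at each of which \eqref{bf} has a simple root $\Omega_k$ with $\mathbf k^2>0$. Choose a sign for each $k$. Then for all sufficiently small $\ve_1,\dots,\ve_N>0$, with arbitrary ratios, there are $p_k,q_k$ for which \eqref{sol} is a regular vacuum solution.

Its horizon consists of $N$ extremal rings, together with an extremal $\mathbb S^3$ if the seed has one. Rings with $a_k>0$ extend along $\chi$, and rings with $a_k<0$ extend along $\psi$. As $\ve\to0$, the angular velocity along the $k$-th ring tends to $\Omega_k$. Its transverse angular velocity is asymptotic to $\pm\mathbf k/(2m_k)$, with the chosen sign.
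\end{theorem}

\begin{proof}
At $X=Y=0$ set $n_k=\bar n_k=\pm f^{-1/2}$ and $h(P_k,Q_k)=-1$. Extend these data in $a$ by keeping the components of $P_k,Q_k$ fixed in an analytic $h$-orthonormal frame. There are three unknowns per ring: the two components of $Q_k-P_k$, and the direction of $P_k$.

At $\ve=0$ the equations \eqref{bal} decouple and reduce to \eqref{F0}. They are solved by $P_k=Q_k\propto\p_t+\Omega_kv_\mp$. The two components of $F_k$ along the $\p_i$ are $-2fn_k(Q_k-P_k)$. On $Q_k=P_k$, the third component is a non-zero multiple of the left side of \eqref{bf}. The Jacobian is therefore block triangular, and it is invertible because the root is simple.

The implicit function theorem gives a solution of \eqref{bal} that is analytic in $(\ve_1,\dots,\ve_N)$. The Proposition, in regime (A), shows that it is regular for all small positive $\ve_k$. Finally, \eqref{first} gives $W_k=-2fn_kP_k+O(1)\,v+O(\ve)$, and the angular velocities follow from \eqref{gen}.
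\end{proof}

For the flat seed, \eqref{bf} has the simple roots $\Omega=\pm1/(\sqrt2R)$ at every radius. So the radii, the planes and the senses of both rotations can be chosen freely. For $N=2$ we obtain extremal di-rings if $a_1a_2>0$, and extremal bi-rings if $a_1a_2<0$.

For the Myers-Perry seed, the roots of \eqref{bf} are the co-rotating and counter-rotating branches of \cite{AHO}. The equation for $\Omega R$ tends to the flat one as $R\to\infty$. Both roots are therefore simple and timelike at all sufficiently large radii, in either plane. This gives extremal saturns with any number of rings in each of the two planes.

\subsection{Phase diagram of extremal rings in equilibrium}

All the temperatures vanish, so thermodynamic equilibrium means that all horizons have the same two angular velocities. For isolated thin rings this would force equal radii and equal thicknesses. As observed at non-zero temperature in \cite{EmF}, the way out is a separation that is much larger than the thickness and much smaller than the radius. This is regime (B).

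Define
\begin{equation}\label{U}
U(y)=\sum_ky_k^2+\sum_{k<l}\frac1{y_l-y_k},\qquad y_1<\dots<y_N .
\end{equation}
This function diverges at the boundary of its convex domain and at infinity, and its Hessian is positive definite. It therefore has a unique critical point $y^*$, which is non-degenerate. This point is Moulton's collinear central configuration of $N$ equal masses \cite{Moulton}.

\begin{theorem}\label{t2}
For every $N\ge2$ there is $\delta_N>0$ with the following property. Let $\Omega_\chi,\Omega_\psi>0$ satisfy
\[
\delta\equiv\Big(\frac{\Omega_\chi}{2\Omega_\psi}\Big)^{1/3}<\delta_N .
\]
Then there is a regular vacuum solution with $N$ concentric extremal rings, all of which have angular velocities $(\Omega_\chi,\Omega_\psi)$. With $R=1/(\sqrt2\,\Omega_\chi)$, their radii and thicknesses are
\begin{equation}\label{radii}
R_k=R\big(1+\delta\,y_k^*+O(\delta^2)\big),\qquad m_k=R\,\delta^3\big(1+O(\delta)\big).
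\end{equation}
\end{theorem}

\begin{proof}
Scale to $R=1$. Introduce five unknowns $(y_k,e_k,b_k,\eta_k,\zeta_k)$ per ring through
\begin{gather*}
a_k=\tfrac12+\delta y_k,\qquad \ve_k=\delta^3e_k,\\
\mathsf P_k=(\mathsf P_k^t,\ 1+\delta b_k,\ 1),\qquad \mathsf Q_k=\big(\mathsf P_k^t(1+\delta\zeta_k),\ 1+\delta b_k+\delta\eta_k,\ 1\big).
\end{gather*}
Orthogonality fixes
\[
\mathsf P_k^t=\sqrt2\,\big[1+\delta\big(\tfrac12b_k+\tfrac14\eta_k-\tfrac12\zeta_k\big)+O(\delta^2)\big].
\]

By \eqref{entries}, $S_{kk}=O(\delta)$. For $k\neq l$ there are two cases. If $z$ lies on the same side of $a_k$ and $a_l$, then $S_{kl}=O(1)$. If $z$ lies between them, then
\[
S_{kl}=-\frac{2+O(\delta)}{\delta\,(y_k-y_l)} .
\]

Expand \eqref{V} in the $\ve_l$. Consider a term that contains $\ve_k$ and has total degree $j\ge2$, and divide it by $\ve_k$. Its $\psi$ component is $O(\delta^{2j-3})$, and its other components are $O(\delta^{2j-2})$. All these terms are analytic in $\delta$ and in the unknowns.

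Up to $O(\delta^2)$ we therefore need only the terms of degree one and the $\psi$ component of the terms of degree two. The latter is $\ve_k\ve_l\sigma_k\sigma_l(S_{kk}S_{ll}-S_{kl}S_{lk})$. After division by $\ve_k$ it equals $-4\delta e_l/(y_k-y_l)^2+O(\delta^2)$ between the two rings, and $O(\delta^3)$ elsewhere. Hence
\begin{equation}\label{Fs}
\begin{split}
F_k^t&=-2\sqrt2\,\delta\,\zeta_k+O(\delta^2),\qquad F_k^\chi=-2\delta\,\eta_k+O(\delta^2),\\
F_k^\psi&=\delta\Big(-4b_k-2\eta_k+4\sum_{l\ne k}\frac{e_l\sgn(y_k-y_l)}{(y_k-y_l)^2}\Big)+O(\delta^2).
\end{split}
\end{equation}

The same expansion gives
\[
W_k=-\frac2{R_k}\Big(\mathsf P_k^t\p_t+\frac{\mathsf P_k^\chi}{R_k}\p_\chi\Big)+O(\delta)\,\p_\psi+O(\delta^2).
\]
Let $V_\pm$ be the rod vectors of the two semi-infinite intervals. They satisfy $V_\pm=(1+O(\delta^2))v_\pm+O(\delta^3)$. Write $W_k=A_k\p_t+B_kV_-+C_kV_+$, and define
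\[
\Omega_\chi^{(k)}=\frac{B_k}{A_k},\qquad \Omega_\psi^{(k)}=\frac{C_k-1/\ve_k}{A_k}.
\]
By \eqref{gen}, these are the angular velocities whenever \eqref{bal} holds. Using $R_k=1+\delta y_k+O(\delta^2)$ we find
\begin{equation}\label{Os}
\begin{split}
\sqrt2\,\Omega_\chi^{(k)}&=1+\delta\big(\tfrac12b_k-y_k-\tfrac14\eta_k+\tfrac12\zeta_k\big)+O(\delta^2),\\
2\sqrt2\,\delta^3\,\Omega_\psi^{(k)}&=\frac1{e_k}+O(\delta).
\end{split}
\end{equation}

Now impose the $5N$ equations
\[
\frac{F_k}\delta=0,\qquad \frac{\sqrt2\,\Omega_\chi^{(k)}-1}\delta=0,\qquad 2\sqrt2\,\delta^3\,\Omega_\psi^{(k)}=1 .
\]
They are analytic at $\delta=0$. There, by \eqref{Fs} and \eqref{Os}, they give in turn $\zeta_k=\eta_k=0$, $e_k=1$, $b_k=2y_k$ and
\[
2y_k=\sum_{l\neq k}\frac{\sgn(y_k-y_l)}{(y_k-y_l)^2}.
\]
The last equation is $\nabla U=0$. The same elimination reduces the Jacobian to the Hessian of $U$ at $y^*$, which is invertible.

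The implicit function theorem gives an exact solution that is analytic in $\delta$ and obeys \eqref{radii}. It lies in regime (B) with $d=\delta$ and $\ve/d=O(\delta^2)$. By the Proposition it is regular for small $\delta>0$.
\end{proof}

For $N=2$ we have $y^*=(-\frac12,\frac12)$, so the separation of the rings is $(m_kR^2)^{1/3}$ to leading order. For $N=3$ we have $y^*=(5/8)^{1/3}(-1,0,1)$.

The case $N=2$ proves the existence of the equilibrium di-ring proposed in \cite{AHO}. It also shows that the two rings have equal thickness at leading order, so that neither is a probe of the other. Holding the inner ring at $y_1=0$ in \eqref{U} would underestimate the separation by a factor $2^{1/3}$.

To place these solutions in the phase diagram we use the reduced variables of \cite{AHO},
\[
a_H=\frac3{16}\sqrt{\frac3\pi}\,\frac{A_H}{M^{3/2}},\qquad j_{\chi,\psi}=\sqrt{\frac{27\pi}{32}}\,\frac{J_{\chi,\psi}}{M^{3/2}} .
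\]
Summing \eqref{charges} over the rings gives, as $j_\chi\to\infty$,
\begin{equation}
a_H\,j_\chi\to\frac1{2\sqrt2\,N},\qquad j_\psi\,j_\chi\to\frac1{8N}.
\end{equation}
The equilibrium phase diagram at zero temperature thus contains infinitely many distinct branches, one for each $N$. The factor $1/N$ is the same as the one argued for singly-spinning rings in \cite{EmF}.

\section{Concluding remarks}\label{s4}

We have shown that the number of extremal horizons of a regular asymptotically flat vacuum black hole in $D=5$ is unbounded, and that it remains unbounded in thermodynamic equilibrium. For circular rings in the rotation planes of the backgrounds \eqref{seed}, simple solutions of the blackfold equation are sufficient for the existence of exact solutions. The equilibrium solutions have no central black hole, so they are consistent with the obstruction for extremal saturns in \cite{Armas}.

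Our existence results concern thin rings, and we have not estimated how thin they must be. The metric \eqref{sol} and the balance conditions \eqref{bal} hold at any thickness, and they reproduce the Pomeransky-Sen'kov thermodynamics over its whole extremal range. It is natural to ask how far the multi-ring families extend and where the equilibrium branches end. In particular, we have not covered a thin ring around a thick Pomeransky-Sen'kov ring, which \cite{AHO} also considered. That case requires rebalancing the thick ring as well.

We have not addressed stability. The extremal solutions proposed in \cite{AHO} for $D\ge6$ also lie outside our method, because they have too few commuting Killing fields for the soliton construction.

\end{document}
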